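\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\Fin}{\mathfrak{Fin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Aut}{Aut}
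\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\newcommand{\wsyl}[1]{\textup{Syl}^*_p(#1)}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\pcom}{{}^\wedge_p}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title[Fusion and linking systems of locally finite groups]
{Fusion and linking systems of locally finite groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broto, Levi, and Oliver showed that a locally finite group $G$ with artinian
$p$-subgroups has weakly Sylow $p$-subgroups, a saturated fusion system, and
an explicit centric linking system whose nerve has the same $p$-completion
as $BG$. We give a shorter proof. In place of two stable elements theorems,
it uses an induction over centralizers, which shows that certain posets of
finite $p$-subgroups of $G$ are ample. We also shorten the proof that
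saturation of a closed fusion system can be tested on finite subgroups.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper, we give a short proof of the main theorem of Broto, Levi, and
Oliver in \cite{BLO10}, on the $p$-local structure of locally finite
$p$-artinian groups. A group is \emph{locally finite} if its finite subsets
generate finite subgroups, and is \emph{$p$-artinian} if its $p$-subgroups
satisfy the descending chain condition.

The maximal $p$-subgroups of such a group $G$ need not be conjugate. One of
them is called \emph{weakly Sylow} if every $p$-subgroup of $G$ embeds in it
as an abstract group, and $\wsyl{G}$ denotes the set of these. For
$S\in\wsyl{G}$, the fusion system $\calf_S(G)$ defined by conjugation in $G$
can fail to be saturated. One therefore works with its closure
$\ov\calf_S(G)$, whose morphisms are the homomorphisms between subgroups of
$S$ that agree on each finite subgroup with conjugation by some element of
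$G$.

\begin{Th}[{\cite[Theorem A]{BLO10}}] \label{ThA}
Every locally finite $p$-artinian group $G$ has weakly Sylow $p$-subgroups,
and the following hold for each $S\in\wsyl{G}$.
\begin{enuma}
\item Each finite $p$-subgroup of $G$ has a $G$-conjugate contained in $S$.
\item The fusion system $\ov\calf_S(G)$ is saturated.
\item The category $\ov\call{}^c_S(G)$, constructed explicitly from $G$ and
$S$ in Definition \ref{d:L}, is a centric linking system associated to
$\ov\calf_S(G)$.
\item There is a homotopy equivalence
$|\ov\call{}^c_S(G)|\pcom\simeq BG\pcom$.
\end{enuma}
\end{Th}

The existence statement and point (a), which go back to Kegel and Wehrfritz
\cite{KW}, are shown in Proposition \ref{p:sylow}. Points (b), (c), and (d)
are Theorems \ref{t:sat}, \ref{t:link}, and \ref{t:BG}. When centralizers of
increasing sequences of finite abelian $p$-subgroups stabilize, (b)--(d)
were shown earlier in \cite[Theorem 8.7]{BLO3}, with a correction in
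\cite{Ol}.

In \cite{BLO10}, point (b) is obtained by approximating $\ov\calf_S(G)$ by
fusion systems of finite groups, analyzing unions of saturated fusion
systems, and applying the next theorem. We check the hypothesis of that
theorem directly in $G$. We also reprove the theorem itself, as Theorem
\ref{t:fin}.

\begin{Th}[{\cite[Theorem B]{BLO10}}] \label{ThB}
A closed fusion system over a discrete $p$-toral group is saturated if its
finite subgroups satisfy the Sylow and extension axioms.
\end{Th}

The main change is in the proof of (d). The argument in \cite{BLO10}
identifies the cohomology of each of the two spaces with a ring of stable
elements. For $BG$, this is \cite[Theorem C]{BLO10}. For the linking system,
it is a theorem of Gonzalez \cite{Gz,Gzc}, whose proof uses unstable Adams
operations to approximate an arbitrary $p$-local compact group by $p$-local
finite groups. We use neither result. Their place is taken by the following
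statement, proven as Theorem \ref{t:ample}, in which no fusion systems
appear.

\begin{Th} \label{ThC}
Let $G$ be a locally finite $p$-artinian group, and let $X$ be a poset of
finite $p$-subgroups of $G$ that is closed under conjugation and under
passage to finite $p$-overgroups. Assume that $RC_G(R)$ contains a member of
$X$ for each finite $p$-subgroup $R\le G$. Then $EG\times_G|X|\to BG$ induces
an isomorphism in mod $p$ homology.
\end{Th}

When $G$ is finite, the assumption says that $X$ contains the $p$-centric
subgroups, and Theorem \ref{ThC} is a known variant of a theorem of Dwyer
(see \cite{Dw,Gr}). Our proof passes from $G$ to the groups $C_G(E)/E$, for
$E$ elementary abelian. This kind of induction is familiar from work with
the centralizer decomposition of \cite{JM}; see, e.g., \cite[\S5]{BLO2}. For
infinite groups it has no reason to stop, since $C_G(E)/E\cong G$ when
$G=\Z/p^\infty$. The new point is that it suffices to take $E\le O^p(G)$, and
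that a transfer argument then forces the induction to stop.

Apart from standard group theory and homotopy theory, the proof quotes two
results. One is the ampleness of the poset of nontrivial elementary abelian
$p$-subgroups of a \emph{finite} group (Theorem \ref{t:JM}). The other is the
bullet construction of \cite{BLO3} (Proposition \ref{p:bullet}), on which
the original proof also depends. We have no need for quasicentric subgroups,
centralizer fusion systems, Alperin's fusion theorem, or the general
comparison of linking systems with different object sets in
\cite[Proposition 1.6]{BLO6c}.

Section \ref{s:sylow} treats weakly Sylow subgroups, and Section \ref{s:sat}
treats saturation. Theorem \ref{ThC} is proven in Section \ref{s:ample} and
applied to linking systems in Section \ref{s:link}.

\medskip

\noindent\textbf{Notation:} The prime $p$ is fixed throughout.
\begin{itemize}
\item A $p$-group ($p'$-group) is a group whose elements all have $p$-power
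order (finite order prime to $p$). For a locally finite group $H$, we let
$O^p(H)$ be the subgroup generated by the $p'$-elements. Thus $H/O^p(H)$ is
a $p$-group.
\item $\Fin(H)$ is the poset of finite subgroups of $H$.
\item We set $c_g(x)={}^gx=gxg^{-1}$ and
$T_G(P,Q)=\{g\in G\mid{}^gP\le Q\}$. For a set $\calh$ of subgroups of $G$,
the category $\calt_\calh(G)$ has object set $\calh$ and morphism sets
$T_G(P,Q)$.
\item Homology has coefficients in $\F_p$. A \emph{mod $p$ equivalence} is a
map, or a functor, that induces an isomorphism in homology.
\end{itemize}

\section{Discrete \texorpdfstring{$p$}{p}-toral groups and weakly Sylow
subgroups} \label{s:sylow}

A group $P$ is \emph{discrete $p$-toral} if it has a normal subgroup
$P_e\cong(\Z/p^\infty)^r$, with $r<\infty$, of finite $p$-power index. These
are exactly the locally finite artinian $p$-groups
\cite[Proposition 1.2]{BLO3}. The \emph{order} of $P$ is $|P|=(r,|P/P_e|)$,
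an element of the lexicographically well ordered set $\N^2$; we identify
$(0,n)$ with $n$. If $P\to Q$ is an injective homomorphism of discrete
$p$-toral groups, then $|P|\le|Q|$, with equality exactly when it is onto.
Since $P$ is countable and locally finite, it has an \emph{exhaustion}: a
sequence $P_1\le P_2\le\cdots$ of finite subgroups with union $P$.

For homomorphisms $\varphi,\psi\colon P\to S$, we write $\varphi\sim\psi$ if
$\psi=c_s\varphi$ for some $s\in S$. The following compactness principle
(compare \cite[Lemma 1.4]{BLO3} and \cite[Lemma 1.18]{BLO10}) lets us pass
from finite to infinite subgroups.

\begin{Lem} \label{l:compact}
Let $S$ and $P$ be discrete $p$-toral groups, and let $(P_i)$ be an
exhaustion of $P$.
\begin{enuma}
\item For each finite group $R$, the set $\Hom(R,S)/{\sim}$ is finite.
\item Let $\Phi_i\subseteq\Hom(P_i,S)$ be nonempty unions of $\sim$-classes
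such that restriction sends $\Phi_{i+1}$ into $\Phi_i$. Then some
$\varphi\in\Hom(P,S)$ satisfies $\varphi|_{P_i}\in\Phi_i$ for all $i$.
\item Let $\varphi,\psi\in\Hom(P,S)$. Then $C_S(\varphi(P_i))=C_S(\varphi(P))$
for large $i$. If $\varphi|_{P_i}\sim\psi|_{P_i}$ for all $i$, then
$\varphi\sim\psi$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} For any action of $R$ on $S_e$, the group $H^1(R;S_e)$ is
artinian and annihilated by $|R|$, hence finite. There are finitely many
homomorphisms $R\to S/S_e$, and the lifts of each to $S$, if there are any,
are classified up to $S_e$-conjugacy by such a group.

\step{(b)} The inverse limit of the nonempty finite sets $\Phi_i/{\sim}$ has
an element $([\varphi_i])_i$. Conjugate $\varphi_2,\varphi_3,\dots$ in turn
so that each extends the one before, and take the union.

\step{(c)} The first claim holds since $S$ is artinian. The sets
$\{s\in S\mid c_s\varphi|_{P_i}=\psi|_{P_i}\}$ form a decreasing sequence of
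cosets of the groups $C_S(\varphi(P_i))$, so they too are eventually
constant.
\end{proof}

As in \cite{BLO10}, a homomorphism between subgroups of $G$ is a \emph{local
conjugation map} if its restriction to each finite subgroup is conjugation
by an element of $G$. The next proposition is known (\cite[3.7 and 3.11]{KW},
\cite[Proposition 6.3]{BLO10}). Since it is part of Theorem \ref{ThA}, we
prove it.

\begin{Prop} \label{p:sylow}
Let $G$ be a locally finite $p$-artinian group. Then $\wsyl{G}$ is nonempty,
and the following are equivalent for a $p$-subgroup $S\le G$:
\begin{enuma}
\item each finite $p$-subgroup of $G$ has a conjugate in $S$;
\item each $p$-subgroup of $G$ has a local conjugation map into $S$;
\item $S\in\wsyl{G}$; and
\item $|P|\le|S|$ for each $p$-subgroup $P\le G$.
\end{enuma}
\end{Prop}

\begin{proof}
For (a)$\Rightarrow$(b), apply Lemma \ref{l:compact}(b) with
$\Phi_i=\{c_g|_{P_i}\mid g\in T_G(P_i,S)\}$. The implications
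(b)$\Rightarrow$(c)$\Rightarrow$(d) follow by comparing orders.

Suppose that $G$ is countable. Write it as an increasing union of finite
subgroups, and choose nested Sylow $p$-subgroups of these. Their union $S_0$
satisfies (a), and hence (b)--(d). If $S$ satisfies (d), then a local
conjugation map $S\to S_0$ is bijective. Its inverse is again a local
conjugation map, so $S$ satisfies (a).

Now let $G$ be arbitrary. Since $\N^2$ and all $p$-subgroups of $G$ are
countable, some countable subgroup of $G$ contains a $p$-subgroup of every
order that occurs in $G$. By the countable case, one of these orders is
largest, so some $S$ satisfies (d). Finally, if $S$ satisfies (d) and $R\le
G$ is a finite $p$-subgroup, then the countable case applied to
$\langle S,R\rangle$ shows that $R$ has a conjugate in $S$.
\end{proof}

\section{Saturation} \label{s:sat}

A \emph{fusion system} $\calf$ over a discrete $p$-toral group $S$ is a
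category of injective homomorphisms between the subgroups of $S$. It must
contain all conjugations by elements of $S$, and each of its morphisms must
be an $\calf$-isomorphism followed by an inclusion. We write $P^\calf$ for
the isomorphism class of $P$ in $\calf$, and
$\Out_\calf(P)=\Aut_\calf(P)/\Inn(P)$. Also, $\Aut_S(P)$ and $\Out_S(P)$ are
the images of $N_S(P)$ in $\Aut_\calf(P)$ and $\Out_\calf(P)$.

\begin{Defi} \label{d:sat}
Let $\calf$ be a fusion system over $S$, and let $P\le S$.
\begin{enuma}
\item $P$ is \emph{fully normalized} (\emph{fully centralized}) if it
maximizes $|N_S(-)|$ (respectively $|C_S(-)|$) on $P^\calf$. It is
\emph{fully automized} if $\Out_\calf(P)$ is finite with Sylow $p$-subgroup
$\Out_S(P)$.
\item $P$ is \emph{receptive} if each $\varphi\in\Iso_\calf(Q,P)$ extends to
a morphism $N_\varphi\to S$ in $\calf$, where
$N_\varphi=\{x\in N_S(Q)\mid\varphi c_x\varphi^{-1}\in\Aut_S(P)\}$.
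\item The \emph{Sylow axiom} for $P$ says that if $P$ is fully normalized,
then it is fully centralized and fully automized. The \emph{extension axiom}
says that if $P$ is fully centralized, then it is receptive.
\item $\calf$ is \emph{closed} if it contains every homomorphism between
subgroups of $S$ whose restrictions to finite subgroups all lie in $\calf$.
It is \emph{saturated} if it is closed and all subgroups of $S$ satisfy both
axioms.
\end{enuma}
\end{Defi}

By Lemma \ref{l:compact}(a), if $R\le S$ is finite, then $R^\calf$ has fully
normalized members and fully centralized members.

The use of inverse limits in the next proof comes from \cite[\S3]{BLO10},
and Steps 1 and 2 adapt arguments in Lemma 3.2(a) and Proposition 3.5 there.
The saving comes from using only conditions that are inherited by
restrictions. Because of this, we need not show that the sets
$\Hom_\calf(P_i,S)$ stabilize. Step 4 is a standard argument (see
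\cite{RS}).

\begin{Thm} \label{t:fin}
Let $\calf$ be a closed fusion system over a discrete $p$-toral group $S$.
If all finite subgroups of $S$ satisfy the Sylow and extension axioms, then
$\calf$ is saturated.
\end{Thm}

\begin{proof}
Fix $P\le S$. For $R\in\Fin(P)$, set $m(R)=\max\{|C_S(R')|\mid R'\in
R^\calf\}$. Choose $R_0\in\Fin(P)$ for which $m=m(R_0)$ is smallest. Then
\begin{equation} \label{e:m}
|C_S(\varphi(Q))|\le m \quad\text{whenever $R_0\le Q\le P$ and
$\varphi\in\Hom_\calf(Q,S)$.}
\end{equation}

\step{Step 1:} \emph{$\Out_\calf(P)$ is finite.} For $n\ge1$, let
$V\cong(\Z/p^n)^d$ be the $p^n$-torsion subgroup of $P_e$, and let $V'\in
V^\calf$ be fully normalized. Then $|C_S(V')|\ge|C_S(V)|\ge|S_e|$, so
$C_S(V')\ge S_e$. Hence the Sylow $p$-subgroup $\Aut_S(V')$ of
$\Aut_\calf(V')$ has order at most $|S/S_e|$. The $p'$-part of $|\Aut(V)|$
divides $|\mathrm{GL}_d(p)|$. So $|\Aut_\calf(V)|$ is bounded independently
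of $n$, and $\Aut_\calf(P_e)$ is finite.

Thus the elements of $\Aut_\calf(P)$ that act trivially on $P_e$ and on
$P/P_e$ form a subgroup of finite index. Its image in $\Out_\calf(P)$ is a
subquotient of the finite group $H^1(P/P_e;P_e)$.

\step{Step 2:} \emph{Some $P^*\in P^\calf$ is fully automized and has
$|C_S(P^*)|=m$.} Since $\Aut_\calf(P)$ is locally finite by Step 1, it has a
finite $p$-subgroup $B$ that maps onto a Sylow $p$-subgroup of
$\Out_\calf(P)$. Choose an exhaustion of $P$ by $B$-invariant subgroups
$P_i$, and set
\[ \Phi_i=\bigl\{\varphi\in\Hom_\calf(P_i,S) \bigm| |C_S(\varphi(P_i))|\ge m,
\ \varphi\beta|_{P_i}\sim\varphi \text{ for all $\beta\in B$}\bigr\}. \]
These are unions of $\sim$-classes, and restriction sends $\Phi_{i+1}$ into
$\Phi_i$. To get an element of $\Phi_i$, map $P_i$ onto a fully normalized
subgroup $R$, and then compose with an element of $\Aut_\calf(R)$ that
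conjugates the image of $B$ into the Sylow subgroup $\Aut_S(R)$. Here
$|C_S(R)|=m(P_i)\ge m$, since $R$ is fully centralized.

Let $\varphi\colon P\to S$ be given by Lemma \ref{l:compact}(b), and set
$P^*=\varphi(P)$. Since $\calf$ is closed, it contains $\varphi$. By Lemma
\ref{l:compact}(c), $|C_S(P^*)|\ge m$ and $\varphi B\varphi^{-1}\le\Aut_S(P^*)$.
Together with \eqref{e:m}, this proves the claim, and shows that $P^*$ is
fully centralized.

\step{Step 3:} \emph{The extension axiom.} Assume $P$ is fully centralized.
Then $|C_S(P)|=m$ by Step 2. So by \eqref{e:m}, each finite subgroup of $P$
that contains $R_0$ is fully centralized, and hence receptive.

Given $\varphi\in\Iso_\calf(Q,P)$, choose an exhaustion $(M_i)$ of
$N_\varphi$ with $M_1\ge\varphi^{-1}(R_0)$. The groups $Q_i=M_i\cap Q$ exhaust
$Q$. Also, $Q_i\nsg M_i$, and so $M_i\le N_{\varphi|_{Q_i}}$. Since
$\varphi(Q_i)$ is receptive, the sets
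\[ \Psi_i=\bigl\{\psi\in\Hom_\calf(M_i,S)\bigm|
\psi|_{Q_i}\sim\varphi|_{Q_i}\bigr\} \]
are nonempty. By Lemma \ref{l:compact}(b,c) and since $\calf$ is closed,
there is $\psi\in\Hom_\calf(N_\varphi,S)$ with $\psi|_Q\sim\varphi$. Thus
$c_s\psi$ extends $\varphi$ for some $s\in S$.

\step{Step 4:} \emph{The Sylow axiom.} Assume $P$ is fully normalized. Since
$P^*$ is fully automized, there is $\varphi\in\Iso_\calf(P,P^*)$ with
$\varphi\Aut_S(P)\varphi^{-1}\le\Aut_S(P^*)$. By Step 3 applied to $P^*$, it
extends to an injection $N_S(P)\to N_S(P^*)$, which is onto because $P$ is
fully normalized. This isomorphism carries $C_S(P)$ to $C_S(P^*)$ and
$\Aut_S(P)$ to $\Aut_S(P^*)$. So $P$ is fully centralized and fully
automized.
\end{proof}

\begin{Thm} \label{t:sat}
Let $G$ be a locally finite $p$-artinian group, and let $S\in\wsyl{G}$. Then
$\ov\calf_S(G)$ is saturated. A finite subgroup $R\le S$ is fully
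centralized if and only if $C_S(R)\in\wsyl{C_G(R)}$.
\end{Thm}

\begin{proof}
We use Proposition \ref{p:sylow} throughout. The fusion system
$\calf=\ov\calf_S(G)$ consists of the local conjugation maps, and is closed.
By Theorem \ref{t:fin}, it suffices to check the axioms for a finite
subgroup $R\le S$. Set $C=C_G(R)$ and $N=N_G(R)$.

If $U\in\wsyl{C}$, then a local conjugation map $\chi\colon RU\to S$ embeds
$U$ in $C_S(\chi(R))$. On the other hand, each $R'\in R^\calf$ is
$G$-conjugate to $R$, so $C_S(R')$ embeds in $C$. Hence $R$ is fully
centralized exactly when $C_S(R)\in\wsyl{C}$. By the same argument, $R$ is
fully normalized exactly when $N_S(R)\in\wsyl{N}$.

Assume $R$ is fully normalized. Each $p$-subgroup of $C$ has a local
conjugation map in $N$ into $N_S(R)$, and its image lies in $C_S(R)$ since
$C\nsg N$. So $R$ is fully centralized. A Sylow $p$-subgroup of
$\Aut_\calf(R)\cong N/C$ is the image of a finite $p$-subgroup of $N$, which
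has an $N$-conjugate in $N_S(R)$. So $R$ is fully automized.

Now assume $R$ is fully centralized, and set $H=N_S(R)C$. For each
$p$-subgroup $U\le H$,
\[ |U\cap C|\le|C_S(R)| \qquad\text{and}\qquad
[U:U\cap C]\le[H:C]=[N_S(R):C_S(R)]<\infty. \]
Hence $|U|\le|N_S(R)|$, and $N_S(R)\in\wsyl{H}$. Let
$\varphi=c_g\in\Iso_\calf(Q,R)$. Then $R\le{}^gN_\varphi\le H$, so there is a
local conjugation map $\chi\colon{}^gN_\varphi\to N_S(R)$ in $H$. By the
definition of $H$, we have $\chi|_R=c_s|_R$ for some $s\in N_S(R)$. Thus
$c_s^{-1}\chi c_g\in\Hom_\calf(N_\varphi,S)$ extends $\varphi$, and $R$ is
receptive.
\end{proof}

\section{Ample posets of finite \texorpdfstring{$p$}{p}-subgroups}
\label{s:ample}

Let a group $G$ act on a poset $X$, and set $|X|_{hG}=EG\times_G|X|$.
Following Dwyer \cite{Dw}, we call $X$ \emph{$G$-ample} if $|X|_{hG}\to BG$
is a mod $p$ equivalence. Chains in $X$ are finite and nonempty, and
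$G_\sigma$ is the stabilizer of a chain $\sigma$. We first list some formal
properties. The last of them is an equivariant form of Quillen's lemma on
closed relations \cite[\S1]{Q2}.

\begin{Lem} \label{l:formal}
Let $X$ and $Y$ be $G$-posets.
\begin{enuma}
\item If $N\nsg G$ and $X$ is $N$-ample, then $X$ is $G$-ample.
\item If $Z\le Z(G)$ acts trivially on $X$, and $X$ is $G/Z$-ample, then $X$
is $G$-ample.
\item If $(G,X)$ is a directed union of pairs $(G_\alpha,X_\alpha)$ in which
$X_\alpha$ is $G_\alpha$-ample, then $X$ is $G$-ample.
\item Let $W\subseteq X\times Y$ be $G$-invariant and downward closed. For
chains $\sigma$ in $X$ and $\tau$ in $Y$, set
\[ Y_\sigma=\{y\mid(\max\sigma,y)\in W\} \qquad\text{and}\qquad
X_\tau=\{x\mid(x,\max\tau)\in W\}. \]
If each $Y_\sigma$ is $G_\sigma$-ample, each $X_\tau$ is $G_\tau$-ample, and
$Y$ is $G$-ample, then $X$ is $G$-ample.
\end{enuma}
\end{Lem}

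\begin{proof}
Let $C|X|$ be the cone on $|X|$, and set
$h_*(G;X)=H_*((C|X|)_{hG},|X|_{hG})$. Thus $X$ is $G$-ample exactly when
$h_*(G;X)=0$. There are Serre spectral sequences converging to $h_*(G;X)$,
with $E^2$-term $H_*(G/N;h_*(N;X))$ in the situation of (a), and
$h_*(G/Z;X)\otimes H_*(Z)$ in that of (b). This proves (a) and (b). Point
(c) holds since homology commutes with directed unions.

For (d), let $D\subseteq|X|\times|Y|$ be the subcomplex formed by the cells
$\sigma\times\tau$ with $(\max\sigma,\max\tau)\in W$. Filter the pair
$(|X|\times C|Y|,D)$ by the skeleta of $|X|$. The resulting spectral
sequence for its Borel homology has as $E^1$-term the sum of the groups
$h_*(G_\sigma;Y_\sigma)=0$, taken over orbits of chains $\sigma$. So
$D_{hG}\to|X|_{hG}$ is a mod $p$ equivalence, and by symmetry so is
$D_{hG}\to|Y|_{hG}$. Both are maps over $BG$, and (d) follows.
\end{proof}

Let $\cala(K)$ be the poset of nontrivial finite elementary abelian
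$p$-subgroups of a group $K$. The following classical theorem is the
centralizer decomposition of Jackowski and McClure, in Dwyer's formulation.

\begin{Thm}[\cite{JM,Dw}] \label{t:JM}
If $K$ is a finite group of order divisible by $p$, then $\cala(K)$ is
$K$-ample.
\end{Thm}

By Lemma \ref{l:formal}(c), the same then holds for every locally finite
group $K$ that has an element of order $p$, and we use the theorem in this
form.

The next lemma provides the bound that stops our induction.

\begin{Lem} \label{l:transfer}
For each locally finite $p$-artinian group $G$, there is an integer $b$ with
the following property. If $N\le G$ is generated by $p'$-elements, then
every $p$-subgroup of $Z(N)$ is finite of order at most $b$.
\end{Lem}

\begin{proof}
Fix $S\in\wsyl{G}$, with $|S|=(r,q)$. A $p$-element $z\in Z(N)$ lies in a
finite subgroup $K\le N$ generated by $p'$-elements. A Sylow $p$-subgroup of
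$K$ embeds in $S$, and so has an abelian subgroup $A$ of index dividing $q$.
The transfer $K\to A$ is trivial, since $K$ is generated by $p'$-elements,
and it sends the central element $z$ to $z^{[K:A]}$. Hence $z^q=1$. A
subgroup of $S$ of exponent dividing $q$ has order at most $q^{r+1}$, so we
can take $b=q^{r+1}$.
\end{proof}

\begin{Thm} \label{t:ample}
Let $G$ be a locally finite $p$-artinian group, and let $X$ be a poset of
finite $p$-subgroups of $G$ closed under conjugation and finite
$p$-overgroups. If $RC_G(R)$ contains a member of $X$ for each finite
$p$-subgroup $R\le G$, then $X$ is $G$-ample.
\end{Thm}

\begin{proof}
Call a pair $(R,H)$ of subgroups of $G$ \emph{admissible} if $R$ is a finite
$p$-group,
\[ RC_G(R)\le H\le N_G(R), \qquad\text{and}\qquad [O^p(H),R]=1. \]
For such a pair, set $X(R,H)=\{P/R\mid P\in X,\ R\le P\le H\}$. This is
nonempty: it contains $PR/R$ whenever $P\in X$ and $P\le RC_G(R)$. We show
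that $X(R,H)$ is $H/R$-ample for every admissible pair. The theorem is the
case $(R,H)=(1,G)$.

Set $N=O^p(H)$, and choose $U\in\wsyl{N}$. Since $R\cap N\le Z(N)$, we have
$|R\cap N|\le b$, with $b$ as in Lemma \ref{l:transfer}. We argue by
induction on
\[ w(R,H)=\bigl(|U|,\ b-|R\cap N|\bigr)\in\N^2\times\N, \]
ordered lexicographically. Bars denote images in $\ov H=H/R$, and
$\ov X=X(R,H)$. Note that $\ov H/\ov N$ is a $p$-group.

\step{Case 1:} \emph{$\ov N$ is a $p'$-group.} For $K\le\ov H$, let $\ov X_K$
be the poset of members of $\ov X$ contained in $K$. Let $K$ be finite with
$\ov X_K\ne\varnothing$, let $V$ be a Sylow $p$-subgroup of $K$, and set
$L=K\cap\ov N$. Then $K=L\rtimes V$, so each chain of $p$-subgroups of $K$ is
$L$-conjugate to exactly one chain in $V$. Hence
$|\ov X_K|/L\cong|\ov X_V|$, and this is contractible since $V$ is the
largest member of $\ov X_V$. As $|L|$ is prime to $p$, it follows that
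$\ov X_K$ is $L$-ample. By Lemma \ref{l:formal}(a) it is $K$-ample, and by
Lemma \ref{l:formal}(c), $\ov X$ is $\ov H$-ample.

\step{Case 2:} \emph{$\ov N$ has an element of order $p$.} Then
$Y=\cala(\ov N)$ is $\ov H$-ample, by Theorem \ref{t:JM} and Lemma
\ref{l:formal}(a). We apply Lemma \ref{l:formal}(d) to
\[ W=\bigl\{(\ov P,\ov E)\in\ov X\times Y\bigm|[\ov P,\ov E]=1\bigr\}. \]

Let $\sigma$ be a chain in $\ov X$ with largest member $\ov P$. Then
$Y_\sigma=\cala(C_{\ov N}(\ov P))$. By local finiteness, $\ov P$ normalizes a
finite subgroup $L\le\ov N$ of order divisible by $p$, and
$|C_L(\ov P)|\equiv|L|\equiv0\pmod p$. So $Y_\sigma$ is
$C_{\ov N}(\ov P)$-ample by Theorem \ref{t:JM}. Since
$C_{\ov N}(\ov P)\nsg\ov H_\sigma$, it is $\ov H_\sigma$-ample.

Now let $\tau$ be a chain in $Y$ with largest member $\ov E=E/R$, and define
$H'$ by $H'/R=C_{\ov H}(\ov E)$. Since $\ov E$ is abelian and $C_G(E)\le
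C_G(R)\le H$, we have $EC_G(E)\le H'\le N_G(E)$. A $p'$-element of $H'$
centralizes $R$ and $E/R$, and hence centralizes $E$
\cite[Theorem 5.3.2]{Go}. So $(E,H')$ is admissible.

We claim that $w(E,H')<w(R,H)$. Set $N'=O^p(H')\le N$ and choose
$U'\in\wsyl{N'}$. Then $|U'|\le|U|$, and we may assume equality, so that
$U'$ is a maximal $p$-subgroup of $N$. Since $E\cap N$ centralizes $U'$,
this forces $E\cap N\le U'\le N'$. Also, $R<E\le RN$, so $E=R(E\cap N)$ and
$E\cap N>R\cap N$. Thus $|E\cap N'|>|R\cap N|$, proving the claim.

By induction, $X(E,H')$ is $H'/E$-ample. Since $E/R$ is central in $H'/R$,
it is $H'/R$-ample by Lemma \ref{l:formal}(b). The poset $\ov X_\tau$
consists of the members of $\ov X$ contained in $H'/R$. The map
$\ov P\mapsto\ov P\,\ov E$ is an $H'/R$-equivariant deformation retraction of
it onto a subposet isomorphic to $X(E,H')$. So $\ov X_\tau$ is $H'/R$-ample,
and hence $\ov H_\tau$-ample since $H'/R\nsg\ov H_\tau$.

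All hypotheses of Lemma \ref{l:formal}(d) now hold, so $\ov X$ is
$\ov H$-ample.
\end{proof}

\section{Linking systems and classifying spaces} \label{s:link}

In this section, $G$ is a locally finite $p$-artinian group,
$S\in\wsyl{G}$, and $\calf=\ov\calf_S(G)$. By Theorem \ref{t:sat}, the
following result applies to $\calf$.

\begin{Prop}[{\cite[Lemma 3.2 and Proposition 3.3]{BLO3}}] \label{p:bullet}
For each saturated fusion system $\calf$ over a discrete $p$-toral group
$S$, there is an inclusion preserving operation $P\mapsto P^\bullet$ on the
subgroups of $S$, with $P\le P^\bullet=(P^\bullet)^\bullet$, such that
\begin{enuma}
\item the subgroups $P^\bullet$ lie in finitely many $S$-conjugacy classes;
and
\item each $\varphi\in\Hom_\calf(P,Q)$ has a unique extension in
$\Hom_\calf(P^\bullet,Q^\bullet)$.
\end{enuma}
\end{Prop}

By the uniqueness in (b), isomorphisms extend to isomorphisms, and
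$C_S(P^\bullet)=C_S(P)$. Also, for each $P\le S$,
\begin{equation} \label{e:large}
R^\bullet=P^\bullet \quad\text{for all sufficiently large $R\in\Fin(P)$.}
\end{equation}
To see this, use (a) to choose $R_0\in\Fin(P)$ with $|R_0^\bullet|$ maximal.
Then $R^\bullet=R_0^\bullet$ whenever $R_0\le R\in\Fin(P)$, so $P\le
R_0^\bullet$ and $P^\bullet=R_0^\bullet$.

A subgroup $P\le S$ is \emph{$\calf$-centric} if $C_S(Q)\le Q$ for all $Q\in
P^\calf$. Such subgroups are fully centralized, and they form a set
$\calf^c$ that is closed under $\calf$-conjugacy and overgroups. Hence
\[ \calh=\{P\le S\mid P^\bullet\in\calf^c\} \]
contains $\calf^c$ and has the same closure properties. By \eqref{e:large},
each member of $\calh$ contains a finite member of $\calh$.

\subsection{The linking system} \leavevmode

A \emph{centric linking system} associated to $\calf$ is a category with
object set $\calf^c$, equipped with a functor $\delta$ from
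$\calt_{\calf^c}(S)$ and a functor $\pi$ to $\calf$. Both functors send each
object to itself, and the following must hold for all objects $P$ and $Q$.
\begin{enumerate}[\rm(A)]
\item $C_S(P)$ acts freely on $\Mor(P,Q)$, through $\delta$ and composition
on the right, and $\pi\colon\Mor(P,Q)\to\Hom_\calf(P,Q)$ is the orbit map.
\item $\pi(\delta(g))=c_g$ for $g\in T_S(P,Q)$.
\item $\xi\circ\delta(g)=\delta(\pi(\xi)(g))\circ\xi$ for $\xi\in\Mor(P,Q)$
and $g\in P$.
\end{enumerate}

We use the morphism sets of \cite[Definition 6.13]{BLO10}. Set
$\Theta(R)=O^p(C_G(R))$, and note that $\Theta(R')\le\Theta(R)$ when
$R\le R'$.

\begin{Defi} \label{d:L}
Let $\call$ be the category with object set $\calh$ and morphism sets
\[ \Mor_\call(P,Q)=\lim_{R\in\Fin(P)}T_G(R,Q)/\Theta(R). \]
A morphism is thus a family $\xi=(\xi_R)$ of cosets, with
$\xi_{R'}\subseteq\xi_R$ for $R\le R'$. Let $\pi(\xi)\in\Hom_\calf(P,Q)$ be
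the map that agrees on each $R$ with $c_x$ for $x\in\xi_R$. Composition is
given by products of subsets of $G$:
\[ (\eta\circ\xi)_R=\eta_{\pi(\xi)(R)}\cdot\xi_R. \]
Define $\tau\colon\calt_\calh(G)\to\call$ by $\tau(g)=(g\Theta(R))_R$, and
let $\delta$ be its restriction to $\calt_\calh(S)$. Finally, let
$\ov\call{}^c_S(G)\subseteq\call$ be the full subcategory with object set
$\calf^c$.
\end{Defi}

The product above is a single coset, since
$y\Theta({}^xR)\cdot x\Theta(R)=yx\Theta(R)$. This formula also shows that
$\call$ is a category and that $\pi$ and $\tau$ are functors.

\begin{Lem} \label{l:split}
If $R\in\calh$ is finite, then $\Theta(R)$ is a $p'$-group and
$C_G(R)=\Theta(R)\rtimes C_S(R)$.
\end{Lem}

\begin{proof}
Set $Z=C_S(R)=Z(R^\bullet)$. For each $Q\in R^\calf$, we have
$C_S(Q)=Z(Q^\bullet)\cong Z$. So $R$ is fully centralized, and
$Z\in\wsyl{C_G(R)}$ by Theorem \ref{t:sat}.

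Let $K\le C_G(R)$ be finite, with Sylow $p$-subgroup $V$. After conjugating
in $C_G(R)$, we can assume that $V\le Z$, and then
$(RV)^\bullet=R^\bullet$. For $g\in N_K(V)$, the automorphism $c_g$ of $RV$
extends to an $\calf$-automorphism of $R^\bullet$. This extension is the
identity on $R$, so it is the identity by Proposition \ref{p:bullet}(b).
Thus $V\le Z(N_K(V))$, and $K$ has a normal $p$-complement by Burnside's
theorem \cite[Theorem 7.4.3]{Go}.

It follows that $\Theta(R)$ is a $p'$-group and that $C_G(R)/\Theta(R)$ is
abelian. Each element of this quotient is represented by a $p$-element, and
each $p$-element has a $C_G(R)$-conjugate in $Z$. So $C_G(R)=\Theta(R)Z$.
\end{proof}

\begin{Thm} \label{t:link}
Conditions \textup{(A)--(C)} hold in $\call$ for all $P,Q\in\calh$. In
particular, $\ov\call{}^c_S(G)$ is a centric linking system associated to
$\ov\calf_S(G)$.
\end{Thm}

\begin{proof}
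For $\varphi\in\Hom_\calf(P,Q)$, we have
\[ \pi^{-1}(\varphi)=\lim_{R\in\Fin(P)}
\{x\in G\mid c_x|_R=\varphi|_R\}/\Theta(R). \]
By \eqref{e:large}, we can restrict the limit to those $R$ with
$R^\bullet=P^\bullet$. For these, $C_S(P)=C_S(R)$ acts freely and
transitively on the corresponding term, by Lemma \ref{l:split}. The maps in
the inverse system are equivariant, hence bijective, so $C_S(P)$ acts freely
and transitively on the nonempty set $\pi^{-1}(\varphi)$. This proves (A).

Condition (B) holds by definition. For (C), it suffices to compare
components at those $R\in\Fin(P)$ that contain $g$. These agree, since
$xg=\pi(\xi)(g)\cdot x$ for all $x\in\xi_R$.
\end{proof}

\subsection{The homotopy type of the nerve} \leavevmode

We need the homology version of Quillen's Theorem A (\cite[\S1]{Q1},
\cite[Appendix II, \S3]{GZ}). It says that a functor $F\colon\calc\to\cald$
between small categories is a mod $p$ equivalence if all overcategories
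$F{\downarrow}d$ are $\F_p$-acyclic, or if all undercategories
$d{\downarrow}F$ are.

Step 1 below is the argument of \cite[Proposition 4.5]{BLO3} and
\cite[Lemma 1.5]{BLO6c}. Step 2 merges two reductions made in \cite{BLO10},
one of them taken from \cite[Lemma 3.5]{Gz}. Step 3 replaces the stable
elements theorems.

\begin{Thm} \label{t:BG}
Let $\calt\subseteq\calt_\calh(G)$ be the full subcategory whose objects are
the finite members of $\calh$. Then there are mod $p$ equivalences
\[ BG\longleftarrow|\calt|\xrightarrow{\ \tau\ }|\call|\longleftarrow
|\ov\call{}^c_S(G)|. \]
Hence $|\ov\call{}^c_S(G)|\pcom\simeq BG\pcom$.
\end{Thm}

\begin{proof}
The last statement follows from the first, since $p$-completion turns mod
$p$ equivalences into homotopy equivalences \cite[Lemma I.5.5]{BK}. We treat
the three maps from right to left.

\step{Step 1:} Let $\call^\bullet\subseteq\call$ be the full subcategory on
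the subgroups $Q\in\calf^c$ with $Q=Q^\bullet$. For such $Q$ and for
$P\in\calh$, composition with $\delta(1)\colon P\to P^\bullet$ gives a map
\[ \Mor_\call(P^\bullet,Q)\longrightarrow\Mor_\call(P,Q). \]
By Theorem \ref{t:link}, this is a map of free $C_S(P)$-sets, and by
Proposition \ref{p:bullet}(b) it is bijective on orbits. So it is bijective.
Thus the inclusions of $\call^\bullet$ into $\call$ and into
$\ov\call{}^c_S(G)$ both have a left adjoint $P\mapsto P^\bullet$. Both induce
homotopy equivalences, and hence so does $\ov\call{}^c_S(G)\subseteq\call$.

\step{Step 2:} Fix $Q\in\calh$. We show that the overcategory of
$\tau\colon\calt\to\call$ at $Q$ is $\F_p$-acyclic. Its objects are the pairs
$(R,x\Theta(R))$, with $R\in\calh$ finite and $x\in T_G(R,Q)$. Such a pair
is isomorphic, via $x$, to $({}^xR,\Theta({}^xR))$. So the overcategory is
equivalent to the category $\cald$ with object set $D=\calh\cap\Fin(Q)$, in
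which $\Mor_\cald(R,R')$ is $\Theta(R)$ if $R\le R'$ and is empty otherwise.

The poset $D$ is nonempty and directed, hence contractible. So it suffices
to show that the projection $\cald\to D$ is a mod $p$ equivalence. Its
undercategory at $R$ is the full subcategory $\cald_{\ge R}$ on the objects
that contain $R$. Since $\Theta(R')\le\Theta(R)$ for $R'\ge R$, there is a
retraction of $\cald_{\ge R}$ onto the full subcategory with the one object
$R$, which sends each morphism $g$ to $g$. The morphisms $1\colon R\to R'$
form a natural transformation from this retraction to the identity. Thus
$|\cald_{\ge R}|\simeq B\Theta(R)$. This space is $\F_p$-acyclic, since
$\Theta(R)$ is a directed union of finite $p'$-groups by Lemma
\ref{l:split}.

\step{Step 3:} Let $X$ be the poset of all $G$-conjugates of finite members
of $\calh$. Then $\calt$ is equivalent to $\calt_X(G)$, which is the
Grothendieck construction for the action of $G$ on $X$. So
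$|\calt|\simeq|X|_{hG}$ by \cite[Theorem 1.2]{Th}, and it remains to check
the hypotheses of Theorem \ref{t:ample}.

Each finite $p$-subgroup of $G$ has a conjugate in $S$, and $\calh$ is
closed under $\calf$-conjugacy and overgroups. So $X$ is closed under finite
$p$-overgroups.

Now let $R\le G$ be a finite $p$-subgroup. After conjugating, we can assume
that $R\le S$ and that $R$ is fully centralized. Set $P=RC_S(R)$. Each
$\varphi\in\Hom_\calf(P,S)$ maps $C_S(R)$ into $C_S(\varphi(R))$, and hence
onto it, by comparison of orders. Therefore
\[ C_S(\varphi(P))\le C_S(\varphi(R))\le\varphi(P), \]
and $P\in\calf^c\subseteq\calh$. So $P$ contains a finite member of $\calh$,
and this is a member of $X$ contained in $RC_G(R)$.
\end{proof}

\begin{thebibliography}{BLO10}

\bibitem[BK]{BK} A. K. Bousfield \& D. Kan, Homotopy limits, completions and
localizations, Lecture Notes in Math. 304, Springer (1972)

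\bibitem[BLO2]{BLO2} C. Broto, R. Levi, \& B. Oliver, The homotopy theory of
fusion systems, J. Amer. Math. Soc. 16 (2003), 779--856

\bibitem[BLO3]{BLO3} C. Broto, R. Levi, \& B. Oliver, Discrete models for the
$p$-local homotopy theory of compact Lie groups and $p$-compact groups,
Geom. Topol. 11 (2007), 315--427

\bibitem[BLO6c]{BLO6c} C. Broto, R. Levi, \& B. Oliver, Correction to: An
algebraic model for finite loop spaces, arXiv:2503.07292

\bibitem[BLO10]{BLO10} C. Broto, R. Levi, \& B. Oliver, Realizability of
fusion systems by discrete groups: II, arXiv:2505.16375

\bibitem[Dw]{Dw} W. Dwyer, Homology decompositions for classifying spaces of
finite groups, Topology 36 (1997), 783--804

\bibitem[GaZ]{GZ} P. Gabriel \& M. Zisman, Calculus of fractions and homotopy
theory, Springer (1967)

\bibitem[Gz]{Gz} A. Gonzalez, Finite approximations of $p$-local compact
groups, Geom. Topol. 20 (2016), 2923--2995

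\bibitem[Gzc]{Gzc} A. Gonzalez \& B. Oliver, Correction to: Finite
approximations of $p$-local compact groups, arXiv:2503.21842

\bibitem[Go]{Go} D. Gorenstein, Finite groups, Harper \& Row (1968)

\bibitem[Gr]{Gr} J. Grodal, Higher limits via subgroup complexes, Annals of
Math. 155 (2002), 405--457

\bibitem[JM]{JM} S. Jackowski \& J. McClure, Homotopy decomposition of
classifying spaces via elementary abelian subgroups, Topology 31 (1992),
113--132

\bibitem[KW]{KW} O. Kegel \& B. Wehrfritz, Locally finite groups,
North-Holland (1973)

\bibitem[Ol]{Ol} B. Oliver, Limits over orbit categories of locally finite
groups, arXiv:2505.02488

\bibitem[Q1]{Q1} D. Quillen, Higher algebraic $K$-theory I, Lecture Notes in
Math. 341, Springer (1973)

\bibitem[Q2]{Q2} D. Quillen, Homotopy properties of the poset of nontrivial
$p$-subgroups of a group, Adv. Math. 28 (1978), 101--128

\bibitem[RS]{RS} K. Roberts \& S. Shpectorov, On the definition of saturated
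fusion systems, J. Group Theory 12 (2009), 679--687

\bibitem[Th]{Th} R. Thomason, Homotopy colimits in the category of small
categories, Math. Proc. Cambridge Philos. Soc. 85 (1979), 91--109

\end{thebibliography}

\end{document}
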